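# Linearly Many Fourier Coefficients Determine a Point Set on the Two-Torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many Fourier coefficients, at frequencies fixed in advance, are needed to determine an arbitrary set of $N$ points on the two-dimensional torus. The best known frequency sets are hyperbolic crosses, whose size is of order $N\log N$. We prove that the optimal order is $N$. No separation or genericity is assumed, and the result extends to atoms in $(\mathbb C^\times)^2$ with bounded integer masses. As a consequence, $O(N)$ bisymmetric power sums separate the orbits of the symmetric group on $N$-tuples of points in the plane, where order $N\log N$ was known. The proof rests on a univariate result of independent interest: rational measures with $r$ atoms on the roots of unity can be detected by $r^{1/2+o(1)}$ fixed moments, and this exponent is optimal. We also show that a linear bound for complex masses, or in dimension three, would solve a $2$-adic version of Danzer's problem.

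## 1 Introduction

Recovering finitely many point sources from a few linear measurements is a basic task in spectral estimation and imaging. A classical instance is *Prony's problem*, in which the measurements are Fourier coefficients of an atomic measure. In one dimension the picture is complete. A measure with $N$ atoms is determined by $2N$ consecutive coefficients. If the measure is a sum of $N$ unit masses, Newton's identities reduce this number to $N$.

In two dimensions a configuration of $N$ points still has $O(N)$ degrees of freedom, but the known bounds are no longer linear. Diederichs, Kolountzakis and Papageorgiou (2023) showed that a hyperbolic cross of $O(N\log N)$ frequencies determines every $N$-atomic measure on the two-torus; see also Sauer (2018). Reimers (2020) obtained the same order for the power sums which determine $N$ unordered points in the plane. Kolountzakis and Spyridakis (2024) extended the bound to exponential polynomials, and traced the logarithm to points whose projections coincide. To our knowledge it has remained open whether the logarithm is necessary, even for unit masses.

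In this work we settle the question for unit masses, and more generally for bounded integer masses. The logarithm can be removed, although no set shaped like a hyperbolic cross removes it.

Linear bounds are known for easier versions of the problem. They hold when the frequencies may depend on earlier measurements (Cuyt and Lee, 2018). They also hold for generic measurements drawn from a continuous family, by a dimension count (Sontag, 2002; Derksen and Kemper, 2015). Integer frequencies do not behave generically, because the torus has finite subgroups. If $X$ is a subgroup of order $N$, then $X$ and a translate of $X$ have the same Fourier coefficients outside a lattice of index $N$. A set of $O(N)$ frequencies has on average only $O(1)$ elements in such a lattice, and it must nevertheless succeed for all of them.

### 1.1 Problem Setting

Let $\mathbb G=\mathbb C^\times$ and $\mathbb T=\{z\in\mathbb C:|z|=1\}$. Throughout, a *measure* is a finitely supported function $\sigma:\mathbb G^d\to\mathbb C$, and $|\sigma|$ is its number of atoms. Its moments are
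$$
\widehat\sigma(\gamma)=\sum_z\sigma(z)\,z^\gamma,\qquad z^\gamma=z_1^{\gamma_1}\cdots z_d^{\gamma_d},\quad \gamma\in\mathbb Z^d .
$$
For measures on $\mathbb T^d$ these are the Fourier coefficients, up to the sign of $\gamma$. We identify a finite set with its counting measure. Let $\mathcal M_d(N,H)$ be the class of measures on $\mathbb G^d$ with at most $N$ atoms and with integer masses of absolute value at most $H$.

A set $\Gamma\subset\mathbb Z^d$ *determines* a class of measures if $\sigma\mapsto\widehat\sigma|_\Gamma$ is injective on the class. It *detects* the class if $\widehat\sigma|_\Gamma\neq0$ for every nonzero member $\sigma$. By taking differences, a set which detects $\mathcal M_d(2N,2H)$ determines $\mathcal M_d(N,H)$.

### 1.2 Main Results

We begin with point sets. Let $s(N)$ be the least size of a set $\Gamma\subset\mathbb Z^2$ which determines the $N$-point subsets of $\mathbb T^2$.

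**Theorem 1 (Optimal number of Fourier coefficients).** *There is an absolute constant $C$ such that $N\le s(N)\le CN$ for all $N\geq1$.*

The lower bound is a dimension count (Proposition 20). The upper bound is a special case of the next result, which allows multiplicities, signs, and atoms off the torus.

**Theorem 2 (Integer masses).** *There is an absolute constant $C$ with the following property. For all $N,H\ge1$, there is a set $\Gamma\subset\mathbb N^2$ with $|\Gamma|\le CN$ which determines $\mathcal M_2(N,H)$. The coordinates of its elements are at most*
$$
\exp\big(C N^5\log(2N)+CN\log(2H)\big).
$$

The number of frequencies does not depend on $H$. After clearing denominators, the theorem therefore applies to masses from any prescribed finite set of rational numbers. The frequencies are large, and the theorem concerns uniqueness only. Some departure from the lowest frequencies is unavoidable, since every downward closed set which determines $N$-point sets has at least $(\frac12+o(1))N\log N$ elements (Proposition 20).

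The saving of the logarithm originates in a univariate phenomenon. Let $t(r)$ be the least size of a set of integers which detects all measures with at most $r$ atoms, rational masses, and support in the roots of unity. The orders of these roots are unrestricted. With complex masses, $r$ integers would be needed.

**Theorem 3 (Rational measures on roots of unity).** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that*
$$
\lfloor\sqrt r\rfloor\le t(r)\le C_\varepsilon\, r^{1/2+\varepsilon}\qquad\text{for all } r\ge1 .
$$

The relevance of Theorem 3 can be seen as follows. A hyperbolic cross contains about $r$ rows of length $N/r$ for each power of two $r\le N$, so each scale costs $N$ frequencies. For rational measures on roots of unity, $r^{1/2+\varepsilon}$ rows are enough at scale $r$, and the costs become summable. A random perturbation of the resulting frequencies then handles arbitrary atoms.

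Theorem 3 exploits the fact that moments of a rational measure vanish along whole Galois orbits. The same symmetry is used by Levinson and Viviano (2025) to recover integer images on a known finite grid. In our setting no grid is given, and only the number of atoms is bounded.

### 1.3 Connections to Separating Invariants and Further Implications

The symmetric group $S_N$ acts on $N$-tuples $((x_i,y_i))_{i\le N}$ of points in the plane. In characteristic zero, its ring of invariants is generated by the power sums $p_{a,b}=\sum_i x_i^ay_i^b$ with $a+b\le N$. Reimers (2020) showed that order $N\log N$ of them already separate orbits. General theory provides $4N+1$ separating invariants (Derksen and Kemper, 2015, Section 2.4), but gives no control over their form. Theorem 2 attains the linear order with power sums alone.

**Corollary 4 (Separating power sums).** *For every $N$ there is a set of at most $CN$ power sums $p_{a,b}$ which separates the $S_N$-orbits on $(\Bbbk^2)^N$, for every field $\Bbbk$ of characteristic zero.*

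In particular, the joint spectrum of two commuting complex $N\times N$ matrices $X,Y$ is determined by $O(N)$ fixed traces $\operatorname{tr}(X^aY^b)$.

In dimension $d$, Diederichs, Kolountzakis and Papageorgiou (2023) use $O_d(N\log^{d-1}N)$ frequencies. For integer masses, one logarithm can be removed in every dimension.

**Corollary 5 (Higher dimensions).** *For $d\ge2$ and $N,H\geq 1$, the class $\mathcal M_d(N,H)$ is determined by a set of at most $C_dN(\log 2N)^{d-2}$ frequencies.*

We do not obtain a linear bound for $d\ge3$, nor for arbitrary complex masses. Proposition 21 shows that both extensions would require the solution of a problem of Danzer type.

### 1.4 Outline

Section 2 treats measures on roots of unity and constructs a list of base frequencies. Section 3 perturbs this list and proves the upper bound for arbitrary atoms. Section 4 contains lower bounds and obstructions, and Section 5 discusses open questions. The remaining proofs are collected in the appendices.

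### 1.5 Notation

We write $\mathbb N=\{1,2,\dots\}$ and $[L]=\{1,\dots,L\}$. The letter $p$ denotes a prime, $v_p$ is the $p$-adic valuation, $\varphi$ is Euler's function, and $\mu$ is the Möbius function. Constants $C,c>0$ are absolute unless they carry a subscript, and may change from line to line.

We denote by $\mathbb U$ the group of all roots of unity, by $\mathbb U_m$ the $m$-th roots of unity, and by $\mathbb U_{p^\infty}$ those of $p$-power order. For a set $W$ of primes, $\mathbb U^W$ consists of the roots of unity whose order has no prime factor in $W$. A measure is *rational* if its masses are rational. For $z\in\mathbb G^2$ and an integer $m$, the power $z^m\in\mathbb G^2$ is taken coordinatewise, and $\mathbf 1=(1,1)$. A sum of nonzero terms is a *minimal vanishing sum* if it equals zero and no proper nonempty subsum does.

## 2 Measures on Roots of Unity

The main result of this section is the following form of the upper bound in Theorem 3. Write $Q_r=\operatorname{lcm}(1,\dots,2r)$, and recall that $Q_r\le e^{Cr}$.

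**Proposition 6.** *For all $\varepsilon>0$ and $r\ge1$, there is a set $D_r$ of at most $C_\varepsilon r^{1/2+\varepsilon}$ positive divisors of $Q_r$ which detects the rational measures on $\mathbb U$ with at most $r$ atoms.*

We first reduce to Galois-invariant measures (Section 2.1). These have only about $\sqrt r$ free coefficients, and are detected by random divisors of $Q_r$ (Section 2.2). We then pass to two variables (Section 2.3).

### 2.1 Reduction to Galois-Invariant Measures

Let $\lambda$ be a measure on $\mathbb U^W$ and let $p\notin W$. Every element of $\mathbb U^W$ factors uniquely as $\omega\xi$ with $\omega\in\mathbb U_{p^\infty}$ and $\xi\in\mathbb U^{W\cup\{p\}}$. The *$p$-fibers* of $\lambda$ are the measures $\lambda_\omega(\xi)=\lambda(\omega\xi)$. The first lemma eliminates a prime, at the price of prescribing one valuation of the frequency.

**Lemma 7 (Elimination of a prime).** *Let $\lambda$ be a nonzero rational measure on $\mathbb U^W$, and let $p\notin W$. There exist $e\ge0$ and a nonzero rational measure $\lambda'$ on $\mathbb U^{W\cup\{p\}}$ with the following properties.*

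1. *If $h\in\mathbb N$, $v_p(h)=e$ and $\widehat\lambda(h)=0$, then $\widehat{\lambda'}(h)=0$.*
2. *$p^e|\lambda'|\le|\lambda|$.*
3. *If $p$ is odd and no $p$-fiber of $\lambda$ has more than $|\lambda|/2$ atoms, then $|\lambda'|\le\frac56|\lambda|$.*

Call a measure on $\mathbb U$ *symmetric* if the mass of $\zeta$ depends only on the order of $\zeta$. When the elimination can no longer make progress, each remaining prime has a dominant fiber, and this leads to a symmetric measure.

**Lemma 8 (Reduction).** *Let $\tau$ be a nonzero rational measure on $\mathbb U$ with $|\tau|\le r$. There exist a finite set $W$ of primes, integers $e_p\ge0$ for $p\in W$, and a nonzero symmetric rational measure $\lambda$ on $\mathbb U^W$ such that*
$$
|\lambda|\prod_{p\in W}p^{e_p}\le r,\qquad |\lambda|\,(6/5)^{|W\setminus\{2\}|}\le r, \tag{1}
$$
*and such that, for every $h\in\mathbb N$ with $v_p(h)=e_p$ for all $p\in W$,*
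$$
\widehat\tau(h)=0\quad\Longrightarrow\quad\widehat\lambda(h)=0. \tag{2}
$$

### 2.2 Detection by Random Divisors

Suppose that a symmetric measure $\lambda$ has mass $b_m$ at each primitive $m$-th root of unity, for $m$ in a set $S$. Then $\widehat\lambda(h)=\sum_{m\in S}b_mc_m(h)$, where
$$
c_m(h)=\sum_{j\,\mid\,\gcd(m,h)}j\,\mu(m/j)
$$
is the Ramanujan sum. Lemma 8 thus motivates the following definition. A *template* is a triple $(W,(e_p)_{p\in W},S)$, where $W$ is a set of primes not exceeding $2r$, the $e_p$ are nonnegative integers, $S\subset\mathbb N$ is a nonempty set of integers with no prime factor in $W$, and
$$
|W|\le1+6\log r,\qquad\prod_{p\in W}p^{e_p}\le r,\qquad\sum_{m\in S}\varphi(m)\le r .
$$
We say that $h$ *matches* the template if $v_p(h)=e_p$ for all $p\in W$.

**Lemma 9 (Random divisors).** *Let $0<\alpha\le1/2$, and let $h$ be a random positive divisor of $Q_r$, drawn with probability proportional to $h^{-\alpha}$. For every template and every nonzero $b\in\mathbb Q^S$,*
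$$
\mathbb P\Big(h\text{ matches the template and }\sum_{m\in S}b_mc_m(h)\ne0\Big)\ge c_\alpha r^{-4\alpha}.
$$

Both $|S|$ and the logarithm of the number of templates are at most $r^{1/2+o(1)}$. Proposition 6 therefore follows from Lemma 9 and a union bound, as detailed in Appendix B.4.

### 2.3 From One to Two Variables

The next lemma is the usual argument behind the hyperbolic cross; compare Reimers (2020) and Diederichs, Kolountzakis and Papageorgiou (2023).

**Lemma 10 (Rows).** *Let $\sigma$ be a nonzero measure on $\mathbb G\times\mathbb G^d$ with $s$ atoms, and write $\sigma_x(y)=\sigma(x,y)$. There exist a power of two $r<2s$ and a point $x$ with $0<|\sigma_x|\le r$ such that the following holds. Whenever $\widehat{\sigma_x}(h)\ne0$, any $\lfloor 2s/r\rfloor$ consecutive integers include an integer $a$ with $\widehat\sigma(a,h)\ne0$.*

We apply it with the sets $D_r$ as row heights. It will be essential later that measures with few atoms are detected many times.

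**Proposition 11 (Base frequencies).** *Let $n\ge2$ be a power of two. There exist pairwise non-proportional vectors $\rho_1,\dots,\rho_M\in\mathbb N^2$, with $n\le M\le Cn$ and with coordinates at most $e^{Cn}$, which have the following property. If $K\in\mathbb N$ and $\tau$ is a nonzero rational measure on $\mathbb U^2$ with $|\tau|\le n/K$, then $\widehat\tau(\rho_i)\ne0$ for at least $35K$ indices $i$.*

## 3 The Randomized Frequency Set

We now allow arbitrary atoms. Fix a power of two $n\ge2$, an integer $H\ge1$, and vectors $\rho_i$ as in Proposition 11, with largest coordinate $R$. Define
$$
\Delta=(4M^2)!\prod_{i<j}|\det(\rho_i,\rho_j)|,\qquad B=\Delta^n,\qquad \Theta=2^n(8n)^{4n^4(n+3)},
$$
and
$$
L=\max\Big\{R+B,\ 4M^5,\ 2^M,\ \Theta^2,\ n\big(nB^2(2H+1)\big)^n\Big\}. \tag{3}
$$
Since $\log\Delta\le Cn^3$, we have $\log L\le Cn^5\log n+Cn\log(2H)$. Let $w_1,\dots,w_M$ be independent and uniform on $[L]^2$, and set
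$$
\gamma_i=\rho_i+Bw_i,\qquad\Gamma=\{\gamma_1,\dots,\gamma_M\}.
$$
All coordinates of the $\gamma_i$ lie in $[L^2]$. The main result of this section is the following.

**Proposition 12.** *With probability at least $3/4$, the set $\Gamma$ detects $\mathcal M_2(n,H)$.*

The proof has three steps.

- In Section 3.1, we split a measure into $K$ clusters, each a translate of a measure on roots of unity. The smallest cluster is visible at $35K$ frequencies.
- In Section 3.2, we show that if the measure vanishes on $\Gamma$, then at least $26K$ of these frequencies lie in a very thin exceptional set.
- In Section 3.3, we take a union bound. Its cost is governed by the $2K$ continuous parameters of the clusters, and not by the number of atoms.

### 3.1 General Position and Clusters

We first record that a torsion point of large order is annihilated by only a few frequencies.

**Lemma 13 (General position).** *With probability at least $5/6$, the following event $\mathcal E$ occurs: for every $\theta\in\mathbb U^2$ with $\theta^\Delta\neq\mathbf 1$, there are at most nine indices $i$ with $\theta^{\gamma_i}=1$.*

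A *type with $K$ clusters* is a tuple $\mathfrak t=(k,\tau_1,\dots,\tau_K)$, where $k\in[n]$ and the $\tau_c$ are nonzero measures in $\mathcal M_2(n,H)$, supported on $\mathbb U_{\Delta^k}^2$, with
$$
|\tau_1|\le\dots\le|\tau_K|,\qquad\sum_c|\tau_c|\le n .
$$
A vector $u=(u_1,\dots,u_K)\in(\mathbb G^2)^K$ is *admissible* for $\mathfrak t$ if
$$
(u_c/u_{c'})^{\Delta^{k+1}}\neq\mathbf 1\qquad\text{for all }c\ne c'. \tag{4}
$$
In that case, let $\sigma_{\mathfrak t,u}$ be the sum of the translates of $\tau_c$ by $u_c$. These translates have disjoint supports, which we call the clusters, and
$$
\widehat{\sigma_{\mathfrak t,u}}(\gamma)=\sum_{c=1}^K\widehat{\tau_c}(\gamma)\,u_c^\gamma . \tag{5}
$$
Note the gap between the exponent $\Delta^k$ within clusters and the exponent $\Delta^{k+1}$ in (4).

**Lemma 14 (Cluster decomposition).** *Every nonzero measure in $\mathcal M_2(n,H)$ equals $\sigma_{\mathfrak t,u}$ for some type $\mathfrak t$ and some admissible $u$. There are at most $L$ types.*

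### 3.2 Cancellation Between Clusters

We use two classical results on vanishing sums.

**Lemma 15 (Mann, 1965).** *Let $\sum_{j=1}^m a_j\zeta_j$ be a minimal vanishing sum, with $a_j\in\mathbb Q^\times$ and with $\zeta_j\in\mathbb U$ not necessarily distinct. Then the order of each ratio $\zeta_j/\zeta_l$ divides $\prod_{p\le m}p$.*

**Lemma 16 (Amoroso and Viada, 2009, Theorem 6.2).** *Let $a_1,\dots,a_m\in\mathbb C^\times$, and let $G$ be a subgroup of $\mathbb G^m$ of finite rank $\varrho$. The equation $a_1x_1+\dots+a_mx_m=1$ has at most $(8m)^{4m^4(m+\varrho+1)}$ solutions $x\in G$ for which no nonempty subsum of the left-hand side vanishes.*

The precise bound in Lemma 16 affects only the size of our frequencies. For their number, the earlier bound of Evertse, Schlickewei and Schmidt (2002) would serve equally well.

Given a measure $\sigma$ on $\mathbb G^2$, let $Z(\sigma)$ be the set of $\gamma\in\mathbb Z^2$ for which there is a set $J$ of atoms such that $\sum_{z\in J}\sigma(z)z^\gamma$ is a minimal vanishing sum and $z/z'\notin\mathbb U^2$ for some $z,z'\in J$.

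**Lemma 17 (The exceptional set is thin).** *If $|\sigma|\le n$, then $Z(\sigma)$ is covered by at most $\Theta$ lines. In particular, $\mathbb P(\gamma_i\in Z(\sigma))\le L^{-1/2}$ for every $i$.*

**Lemma 18 (Vanishing forces exceptional frequencies).** *Assume that $\mathcal E$ occurs. Let $\sigma=\sigma_{\mathfrak t,u}$, where $\mathfrak t$ has $K$ clusters and $u$ is admissible. If $\widehat\sigma$ vanishes on $\Gamma$, then $\gamma_i\in Z(\sigma)$ for at least $26K$ indices $i$.*

### 3.3 The Union Bound: Proof of Proposition 12

It remains to replace the continuum of admissible vectors by finitely many representatives. Arguments of this kind go back to Heintz and Schnorr (1980). The *zero pattern* of a list of polynomials at a point is the set of those members which vanish there.

**Lemma 19 (Rónyai, Babai and Ganapathy, 2001).** *A list of polynomials in $v$ variables over a field, whose degrees sum to at most $D$, has at most $\binom{D+v}{v}\le(D+1)^v$ zero patterns.*

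Let $\Omega=\bigcup_i(\rho_i+B[L]^2)$ be the set of possible frequencies, so that $|\Omega|\le ML^2$. Fix a type $\mathfrak t$ with $K$ clusters. For $\gamma\in\Omega$, the expression (5) is a polynomial of degree at most $2L^2$ in the $2K$ coordinates of $u$. By Lemma 19, these polynomials have at most
$$
(2ML^4+1)^{2K}\le L^{10K}
$$
zero patterns. For each pattern attained at an admissible vector, choose one such vector $u$, and call $\sigma_{\mathfrak t,u}$ a *representative*. These choices do not depend on $w_1,\dots,w_M$. By Lemma 14, there are at most $L^{10K+1}$ representatives with $K$ clusters.

Call a representative $\sigma^*$ with $K$ clusters *bad* if $\gamma_i\in Z(\sigma^*)$ for at least $26K$ indices. By Lemma 17 and independence, this has probability at most $2^ML^{-13K}\le L^{1-13K}$. Hence
$$
\mathbb P(\text{some representative is bad})\le\sum_{K\ge1}L^{2-3K}\le\sum_{K\ge1}L^{-K}\le\frac1{12}.
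$$
By Lemma 13, with probability at least $3/4$ the event $\mathcal E$ occurs and no representative is bad. Assume that this is so, and suppose that a nonzero $\sigma\in\mathcal M_2(n,H)$ has $\widehat\sigma|_\Gamma=0$. By Lemma 14, $\sigma=\sigma_{\mathfrak t,u}$ for some type $\mathfrak t$ and admissible $u$. The representative $\sigma^*$ of the same type and zero pattern also satisfies $\widehat{\sigma^*}|_\Gamma=0$, because $\Gamma\subset\Omega$. By Lemma 18 it is bad, which is a contradiction. $\square$

## 4 Lower Bounds

We now show that the orders in Theorems 1 and 3 cannot be improved. A subset of $\mathbb Z_{\ge0}^2$ is *downward closed* if, together with any vector, it contains all coordinatewise smaller vectors in $\mathbb Z_{\geq 0}^2$.

**Proposition 20.** *The following assertions hold.*

1. *If $\Gamma\subset\mathbb Z^2$ determines the $N$-point subsets of $\mathbb T^2$, then $|\Gamma|\ge N$.*
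2. *If such a set $\Gamma$ is downward closed, then it contains every $(a,b)\in\mathbb N^2$ with $2ab\le N$. In particular, $|\Gamma|\ge(\frac12+o(1))N\log N$.*
3. *$t(r)\ge\lfloor\sqrt r\rfloor$ for all $r\ge1$.*

We next explain the restriction to integer masses and to the plane. For a power of two $N$, let $\beta(N)$ be the least size of a subset of $(\mathbb Z/N\mathbb Z)^2$ which meets every coset of every subgroup of index $N$.

**Proposition 21.** *Let $N$ be a power of two. Then $|\Gamma|\ge\beta(N)$ in each of the following cases.*

1. *$\Gamma\subset\mathbb Z^2$ determines the measures on $\mathbb T^2$ with at most $N$ atoms and complex masses.*
2. *$\Gamma\subset\mathbb Z^3$ determines the $N$-point subsets of $\mathbb T^3$.*

These cosets correspond to the affine images of the $2$-adic unit square which lie inside it and have measure $1/N$. The question of whether $\beta(N)=O(N)$ is thus a $2$-adic counterpart of Danzer's problem, which asks for a planar set of bounded density meeting every convex set of unit area; see Adiceam (2022) for a survey. We do not know the answer.

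## 5 Outlook and Discussion

We have shown that the number of Fourier coefficients needed to determine a point set on the two-torus has the same order as the number of its parameters. The logarithm in earlier bounds reflects the use of downward closed frequency sets, and it disappears once the arithmetic of the masses is taken into account. Several questions remain.

**General masses and higher dimensions.** By Proposition 21, a superlinear lower bound for $\beta(N)$ would show that complex masses are strictly harder than unit masses in the plane. It would also rule out an analogue of Theorem 1 in dimension three.

**Unbounded rational masses.** The set in Theorem 2 depends on $H$, although its size does not. The dependence enters only through the number of types. We do not know whether a single set of $O(N)$ frequencies works for all rational masses.

**Size of the frequencies.** Our frequencies have polynomially many digits, and we give neither a stability estimate nor a recovery algorithm. It would be interesting to know whether frequencies of polynomial size suffice.

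## Appendix A: Proofs for Section 1

### A.1 Proof of Theorems 1–3

Let $n$ be the power of two in $[2N,4N)$. By Proposition 12, applied with $2H$ in place of $H$, some set of $M\le Cn$ frequencies in $[L^2]^2$ detects $\mathcal M_2(n,2H)$. This set determines $\mathcal M_2(N,H)$, and the estimate following (3) gives the bound on its coordinates. This proves Theorem 2. Theorem 1 follows from the case $H=1$ and Proposition 20(1). Theorem 3 follows from Propositions 6 and 20(3). $\square$

### A.2 Proof of Corollary 4

Take the power sums indexed by the set $\Gamma\subset\mathbb N^2$ of Theorem 2 with $H=N$, together with $p_{a,0}$ and $p_{0,a}$ for $a\in[N]$. Suppose that they agree on two configurations. The coordinates generate a finitely generated field of characteristic zero, which embeds in $\mathbb C$, so we may assume $\Bbbk=\mathbb C$.

The power sums indexed by $\Gamma$ see only the points with both coordinates nonzero. By Theorem 2, these points form the same multiset in both configurations. Remove them. What remains are two multisets of equal size $N'\le N$ on the coordinate axes, with the same values of $p_{a,0}$ and $p_{0,a}$.

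By Newton's identities, the first $N'$ power sums determine a multiset of $N'$ complex numbers; see, for example, Hundrieser et al. (2025, Section 2.1). Hence the multisets of first coordinates agree, and so do those of second coordinates. This identifies the nonzero points on each axis. All other points are at the origin. $\square$

### A.3 Proof of Corollary 5

Fix $H$. We construct, for each power of two $n$, a set $\Gamma_d(n)$ of size at most $C_dn(\log2n)^{d-2}$ which detects $\mathcal M_d(n,H)$. For $d=2$ this is Proposition 12, the case $n=1$ being trivial. Given the sets $\Gamma_d(r)$, put
$$
\Gamma_{d+1}(n)=\bigcup_{r=1,2,4,\dots,n}[2n/r]\times\Gamma_d(r).
$$
This set detects $\mathcal M_{d+1}(n,H)$ by Lemma 10. Each of the $1+\log_2n$ terms has at most $2C_dn(\log 2n)^{d-2}$ elements, which completes the induction. The corollary follows by taking differences. $\square$

## Appendix B: Proofs for Section 2

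### B.1 Proof of Lemma 7

Since $\lambda$ is nonzero and finitely supported, the elements of $\mathbb U_{p^\infty}$ which leave it invariant under translation form a finite group $\mathbb U_{p^e}$. The fiber $\lambda_\omega$ then depends only on $\eta=\omega^{p^e}$, and we denote it by $\kappa_\eta$. We have $\sum_\eta|\kappa_\eta|=|\lambda|/p^e$.

As $\lambda$ is not invariant under $\mathbb U_{p^{e+1}}$, there is a coset of $\mathbb U_p$ on which $\eta\mapsto\kappa_\eta$ is not constant. In this coset, choose $\eta_0$ with $|\kappa_{\eta_0}|$ minimal, and choose $\eta_1$ with $\kappa_{\eta_1}\ne\kappa_{\eta_0}$. Set $\lambda'=\kappa_{\eta_1}-\kappa_{\eta_0}$.

Property 2 is immediate. For property 3, let $p\geq3$. If $e\ge1$, then $|\lambda'|\le|\lambda|/3$. If $e=0$, then $|\kappa_{\eta_0}|\le|\lambda|/3$ and $|\kappa_{\eta_1}|\le|\lambda|/2$, so $|\lambda'|\le\frac56|\lambda|$.

For property 1, write $h=p^eu$ with $p\nmid u$. Then
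$$
\widehat\lambda(h)=p^e\sum_\eta\eta^u\,\widehat{\kappa_\eta}(h).
$$
The numbers $\widehat{\kappa_\eta}(h)$ lie in a cyclotomic field $F=\mathbb Q(\mathbb U_m)$ with $p\nmid m$. Choose $a\ge1$ such that $\mathbb U_{p^a}$ contains every $\eta$ with $\kappa_\eta\neq0$, and let $\vartheta$ generate $\mathbb U_{p^a}$. If $\widehat\lambda(h)=0$, then the polynomial
$$
\sum_{0\le j<p^a}\widehat{\kappa_{\vartheta^j}}(h)\,X^j\in F[X]
$$
vanishes at the primitive $p^a$-th root of unity $\vartheta^u$. The cyclotomic polynomial $\sum_{0\le l<p}X^{lp^{a-1}}$ is irreducible over $F$, so it divides this polynomial, with a quotient of degree less than $p^{a-1}$. The coefficient of $X^j$ therefore depends only on $j$ modulo $p^{a-1}$. In other words, $\eta\mapsto\widehat{\kappa_\eta}(h)$ is constant on cosets of $\mathbb U_p$, and $\widehat{\lambda'}(h)=0$. $\square$

### B.2 Proof of Lemma 8

Consider all triples $(W,(e_p),\lambda)$ which satisfy (1) and (2), where $\lambda$ is a nonzero rational measure on $\mathbb U^W$, not necessarily symmetric. Taking $W=\emptyset$ and $\lambda=\tau$ gives one such triple, and (1) bounds $|W|$. Choose a triple with $|W|$ maximal and, subject to this, with $|\lambda|$ minimal.

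**Step 1. Dominant fibers.** Lemma 7 and the maximality of $|W|$ show that $2\in W$. They also show that, for every $p\notin W$, some $p$-fiber $\lambda_{\omega_p}$ has more than $|\lambda|/2$ atoms. If $p$ divides the order of no atom, then $\omega_p=1$, so only finitely many $\omega_p$ differ from $1$.

Translate $\lambda$ by $\prod_{p\notin W}\omega_p^{-1}\in\mathbb U^W$. This multiplies each moment by a root of unity and preserves (1) and (2). We may thus assume that, for every $p\notin W$, more than half of the atoms have order prime to $p$.

**Step 2. Symmetry.** Let $m$ be the least common multiple of the orders of the atoms, and let $p\mid m$. Let $u$ be a unit modulo $m$ which is congruent to $1$ modulo $m/p^{v_p(m)}$. Denote by $\lambda^{(u)}$ the image of $\lambda$ under the automorphism $\zeta\mapsto\zeta^u$ of $\mathbb U_m$.

Since $\lambda$ is rational, the moment of $\lambda^{(u)}$ at $h$ is a Galois conjugate of $\widehat\lambda(h)$. Hence $\lambda-\lambda^{(u)}$ satisfies (2). The automorphism fixes every element of order prime to $p$, so $\lambda-\lambda^{(u)}$ vanishes at these elements. Each of $\lambda$ and $\lambda^{(u)}$ has fewer than $|\lambda|/2$ other atoms. Thus $|\lambda-\lambda^{(u)}|<|\lambda|$, and minimality gives $\lambda=\lambda^{(u)}$.

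As $p$ varies, these units $u$ generate $(\mathbb Z/m\mathbb Z)^\times$. That group acts transitively on the elements of $\mathbb U_m$ of any given order, so $\lambda$ is symmetric. $\square$

### B.3 Proof of Lemma 9

The valuations $v_p(h)$ are independent, and
$$
\mathbb P(v_p(h)=e)\ge(1-p^{-\alpha})\,p^{-\alpha e}\qquad\text{whenever }p\le 2r\text{ and }p^e\le2r. \tag{6}
$$
Let $m$ be the largest element of $S$ with $b_m\ne0$. Since $\varphi(m)\le r$, each prime power dividing $m$ is at most $2r$, and $m\le2\varphi(m)^2\le2r^2$. By the formula for Ramanujan sums,
$$
f(h):=\sum_{m'\in S}b_{m'}c_{m'}(h)=\sum_{j\le m}\beta_j\,\mathbb 1\{j\mid h\},\qquad\text{with }\beta_m=mb_m\ne0 .
$$

Fix the valuations of $h$ at all primes not dividing $m$. Consider the alternating sum of $f$ over the choices
$$
v_p(h)\in\{v_p(m)-1,\ v_p(m)\},\qquad p\mid m .
$$
This operation annihilates $\mathbb 1\{j\mid h\}$ unless $v_p(j)=v_p(m)$ for all $p\mid m$, which for $j\le m$ means $j=m$. The alternating sum therefore equals $\pm\beta_m$, and $f(h)\ne0$ for at least one of the choices.

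No prime of $W$ divides $m$. By (6), the probability in the lemma is thus at least
$$
\Big(m\prod_{p\in W}p^{e_p}\Big)^{-\alpha}\prod_{p\in W\text{ or }p\mid m}(1-p^{-\alpha}).
$$
The first factor is at least $(2r^3)^{-\alpha}$. The last product involves at most $1+6\log r+\log_2(2r^2)\le2+9\log r$ primes. All primes outside a finite set depending on $\alpha$ satisfy $1-p^{-\alpha}\ge e^{-\alpha/9}$, so this product is at least $c_\alpha r^{-\alpha}$. $\square$

### B.4 Proof of Proposition 6

Let $\alpha=\min(\varepsilon/6,1/2)$, and let $q=c_\alpha r^{-4\alpha}$ be the bound of Lemma 9.

**Step 1. Counting templates.** Since $\varphi(m)\ge c_\alpha m^{1-\alpha}$, every template satisfies $r\ge c_\alpha|S|^{2-\alpha}$. Hence $|S|\le C_\alpha r^{1/2+\alpha}$. Moreover $S\subset[2r^2]$, and each of the at most $1+6\log r$ pairs $(p,e_p)$ takes at most $2r^2$ values. The number of templates is therefore at most $\exp(C_\alpha r^{1/2+\alpha}\log2r)$.

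**Step 2. Sampling.** Draw independent divisors $h_1,\dots,h_D$ as in Lemma 9, and fix a template. Let $V_j$ be the space of all $b\in\mathbb Q^S$ such that $\sum_mb_mc_m(h_i)=0$ for every $i\le j$ for which $h_i$ matches the template.

Given $h_1,\dots,h_j$ with $V_j\ne\{0\}$, apply Lemma 9 to a nonzero vector of $V_j$. It shows that $\dim V_{j+1}<\dim V_j$ with conditional probability at least $q$. If $Dq\ge2|S|$, Chernoff's inequality gives
$$
\mathbb P(V_D\ne\{0\})\le\mathbb P(\operatorname{Bin}(D,q)<|S|)\le e^{-Dq/8}.
$$
Take $D=\lceil C_\alpha r^{1/2+5\alpha}\log2r\rceil\le C_\varepsilon r^{1/2+\varepsilon}$, with $C_\alpha$ large enough. By Step 1, there is an outcome for which $V_D=\{0\}$ for all templates. Let $D_r=\{h_1,\dots,h_D\}$ for this outcome.

**Step 3. Detection.** Given a nonzero rational $\tau$ with $|\tau|\le r$, take $(W,(e_p),\lambda)$ from Lemma 8. For a prime $p>2r$ in $W$, (1) gives $e_p=0$, and every divisor of $Q_r$ has this valuation at $p$. Discard these primes, and let $S$ be the set of orders of the atoms of $\lambda$. By (1) and the inequality $1/\log(6/5)<6$, the result is a template. By Step 2, some $h\in D_r$ matches it and has $\widehat\lambda(h)\ne0$. By (2), $\widehat\tau(h)\ne0$. $\square$

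### B.5 Proof of Lemma 10

Choose $x$ so that $\sigma_x$ is nonzero and has the least possible number $t$ of atoms. Let $r$ be the power of two with $t\le r<2t$. There are at most $s/t<2s/r$ points $x'$ with $\sigma_{x'}\neq0$. If $\widehat{\sigma_x}(h)\ne0$, then
$$
a\longmapsto\widehat\sigma(a,h)=\sum_{x'}\widehat{\sigma_{x'}}(h)\,(x')^a
$$
is a nontrivial combination of at most $\lfloor2s/r\rfloor$ distinct exponentials. By Vandermonde's determinant, it cannot vanish at $\lfloor2s/r\rfloor$ consecutive integers. $\square$

### B.6 Proof of Proposition 11

Take the sets $D_r$ of Proposition 6 with $\varepsilon=1/4$. Enumerate the pairs $(r,h)$ with $r\in\{1,2,4,\dots,n\}$ and $h\in D_r$. To the $j$-th pair, associate the row
$$
\{(70njh+a,\ h):a\in[70n/r]\}.
$$
The ratios of first to second coordinate in this row are distinct, and lie in $(70nj,70n(j+1)]$. Hence the vectors in all rows are pairwise non-proportional. Their number $M$ satisfies
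$$
70n\le M=\sum_r|D_r|\,\frac{70n}{r}\le Cn\sum_{l\ge0}2^{-l/4}\le Cn .
$$
Their coordinates are at most $e^{Cn}$, because $h\le Q_n$ and $j\le M$.

Now let $\tau$ be a nonzero rational measure on $\mathbb U^2$ with $s\le n/K$ atoms. Take $r$ and $x$ from Lemma 10. Since $r<2n$ and both $r$ and $n$ are powers of two, $r\le n$. By Proposition 6, $\widehat{\tau_x}(h)\ne0$ for some $h\in D_r$. The row of $(r,h)$ contains at least $\lfloor35n/s\rfloor\ge35K$ disjoint blocks of $\lfloor 2s/r\rfloor$ consecutive frequencies. By Lemma 10, $\widehat\tau$ is nonzero somewhere in each block. $\square$

## Appendix C: Proofs for Section 3

### C.1 Proof of Lemma 13

**Step 1. Determinants.** For $i\ne j$ we have $\det(\gamma_i,\gamma_j)\equiv\det(\rho_i,\rho_j)\pmod B$. The right-hand side is a nonzero divisor of $\Delta$, and $\Delta^2\mid B$. Consequently,
$$
0<|\det(\gamma_i,\gamma_j)|\le L^4,\qquad v_p(\det(\gamma_i,\gamma_j))\le v_p(\Delta)\quad\text{for all }p\mid\Delta. \tag{7}
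$$

**Step 2. Primes not dividing $\Delta$.** Let $\mathcal E'$ be the event that, for every $p\nmid\Delta$, each of the $p+1$ lines through the origin in $\mathbb F_p^2$ contains $\gamma_i \bmod p$ for at most nine indices $i$. Such primes exceed $4M^2$. By (7), primes $p>L^4$ cannot violate the condition.

Fix $p\nmid\Delta$ and a line. Since $B$ is invertible modulo $p$, after conditioning on a suitable coordinate of $w_i$, the line contains $\gamma_i$ only if the other coordinate lies in one residue class. This has probability at most $2/p$ if $p\le L$, and at most $1/L$ if $p>L$. A union bound over primes, lines, and sets of ten indices gives
$$
1-\mathbb P(\mathcal E')\le M^{10}\sum_{p>4M^2}(p+1)\Big(\frac2p\Big)^{10}+\frac{2L^8M^{10}}{L^{10}}\le2^{-8}+\frac18\le\frac16,
$$
where we used $L\ge4M^5$.

**Step 3. The event $\mathcal E'$ implies $\mathcal E$.** Let $\theta\in\mathbb U^2$ have order $m\nmid\Delta$, and choose $p$ with $v_p(m)>v_p(\Delta)$.

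Suppose first that $p\mid\Delta$. If $\theta^{\gamma_i}=\theta^{\gamma_j}=1$ with $i\neq j$, then $\theta^{\det(\gamma_i,\gamma_j)}=\mathbf 1$. Thus $m$ divides the determinant, contrary to (7). So there is at most one such index.

Suppose next that $p\nmid\Delta$. Then $\theta^{m/p}=(\omega^a,\omega^b)$, where $\omega$ has order $p$ and $(a,b)\not\equiv(0,0)\pmod p$. The equation $\theta^{\gamma_i}=1$ places $\gamma_i$ on the line $aX+bY=0$ in $\mathbb F_p^2$. On $\mathcal E'$, this happens for at most nine indices. $\square$

### C.2 Proof of Lemma 14

For $k\in[n+1]$, call two atoms $z,z'$ of $\sigma$ *$k$-equivalent* if $(z/z')^{\Delta^k}=\mathbf 1$. The resulting partitions become coarser as $k$ increases, and each has between $1$ and $n$ classes. Hence, for some $k\in[n]$, the partitions at levels $k$ and $k+1$ coincide.

Order the classes by increasing size, and choose an atom $u_c$ in the $c$-th class. Define $\tau_c(\zeta)=\sigma(u_c\zeta)$ for $\zeta\in\mathbb U_{\Delta^k}^2$. This gives a type $\mathfrak t$ with $\sigma=\sigma_{\mathfrak t,u}$. Condition (4) holds because distinct classes are not $(k+1)$-equivalent.

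A type is specified by $k$ and by $n$ triples, each consisting of a label in $[n]$, a point of $\mathbb U_B^2$, and an integer mass in $[-H,H]$, where zero masses serve as padding. There are thus at most $n(nB^2(2H+1))^n\le L$ types. $\square$

### C.3 Proof of Lemma 17

Fix a set of atoms $J=\{z_0,\dots,z_m\}$ whose ratios do not all lie in $\mathbb U^2$, and consider the homomorphism
$$
\psi:\mathbb Z^2\to\mathbb G^m,\qquad\psi(\gamma)=\big((z_j/z_0)^\gamma\big)_{j=1}^m .
$$
Its image has rank at most two. If $\sum_{z\in J}\sigma(z)z^\gamma$ is a minimal vanishing sum, then $x=\psi(\gamma)$ solves
$$
\sum_{j=1}^m-\frac{\sigma(z_j)}{\sigma(z_0)}\,x_j=1
$$
with no vanishing subsum. By Lemma 16, such frequencies $\gamma$ lie in at most $(8n)^{4n^4(n+3)}$ cosets of $\ker\psi$.

If $\ker\psi$ had finite index in $\mathbb Z^2$, all ratios $z_j/z_0$ would lie in $\mathbb U^2$. So $\ker\psi$ has rank at most one, and each coset lies on a line. There are at most $2^n$ sets $J$, which proves the first claim. A line contains at most $L$ of the $L^2$ possible values of $\gamma_i$. Hence $\mathbb P(\gamma_i\in Z(\sigma))\le\Theta/L\le L^{-1/2}$. $\square$

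### C.4 Proof of Lemma 18

Write $\mathfrak t=(k,\tau_1,\dots,\tau_K)$. Since $\Delta^k\mid B$, we have $\widehat{\tau_1}(\gamma_i)=\widehat{\tau_1}(\rho_i)$. Since $|\tau_1|\le n/K$, Proposition 11 shows that this number is nonzero for at least $35K$ indices. It suffices to prove that at most $9K$ of these indices have $\gamma_i\notin Z(\sigma)$.

Let $i$ be such an index. Partition the vanishing sum $\sum_z\sigma(z)z^{\gamma_i}$ into minimal vanishing subsums. The terms from the first cluster add up to $u_1^{\gamma_i}\widehat{\tau_1}(\gamma_i)\ne0$. Therefore one of the subsums, indexed by a set $J$, involves both an atom $z$ of the first cluster and an atom $z'$ of some cluster $c\ne1$.

As $\gamma_i\notin Z(\sigma)$, all ratios of atoms in $J$ lie in $\mathbb U^2$. Divide the subsum by $(z')^{\gamma_i}$ and apply Lemma 15. The order of $(z/z')^{\gamma_i}$ divides $\prod_{p\le n}p$, which divides $\Delta$ because $n\le M$. Hence
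$$
\theta_c:=(u_1/u_c)^{\Delta^k}=(z/z')^{\Delta^k}
$$
lies in $\mathbb U^2$ and satisfies $\theta_c^{\gamma_i}=1$. On the other hand, $\theta_c^\Delta\ne\mathbf 1$ by (4).

The point $\theta_c$ depends only on $c$. On $\mathcal E$, each of the $K-1$ values of $c$ can therefore arise for at most nine indices. $\square$

## Appendix D: Proofs for Section 4

### D.1 Proof of Proposition 20

For assertion 1, we may assume that $\Gamma$ is finite. Choose $N$ disjoint open discs in $\mathbb T^2$, and place one point in each. The moments indexed by $\Gamma$ define a continuous injection from an open subset of $\mathbb R^{2N}$ into $\mathbb R^{2|\Gamma|}$. Invariance of domain gives $|\Gamma|\ge N$.

For assertion 2, let $\nu_a$ have mass $1$ on $\mathbb U_a$ and mass $-1$ on $e^{\pi i/a}\mathbb U_a$. Then $\widehat{\nu_a}(j)=0$ for $0\le j<a$. If $2ab\le N$, the product $\nu_a\otimes\nu_b$ is the difference of two disjoint sets of $2ab$ points. After adding common points, it is the difference of two $N$-point sets. So its moments do not all vanish on $\Gamma$, which forces $\Gamma$ to contain a vector coordinatewise at least $(a,b)$. Hence $(a,b)\in\Gamma$, and
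$$
|\Gamma|\ge\sum_{a\le N/2}\Big\lfloor\frac N{2a}\Big\rfloor=\Big(\frac12+o(1)\Big)N\log N .
$$

For assertion 3, let $k=\lfloor\sqrt r\rfloor$. The symmetric rational measures on roots of unity of order at most $k$ form a $k$-dimensional space over $\mathbb Q$. Each has at most $\sum_{m\le k}\varphi(m)\le r$ atoms. Since Ramanujan sums are integers, the vanishing of one moment is a single rational linear condition on this space. Fewer than $k$ such conditions have a nonzero common solution. $\square$

### D.2 Proof of Proposition 21

For a lattice $\Lambda\subset\mathbb Z^d$ of index $N$, let $\Lambda^\perp=\{z\in\mathbb T^d:z^\gamma=1\text{ for all }\gamma\in\Lambda\}$. This group has $N$ elements, and its moments are $N\,\mathbb 1\{\gamma\in\Lambda\}$. Fix a coset of a subgroup of index $N$ in $(\mathbb Z/N\mathbb Z)^2$, and let $v+\Lambda_0\subset\mathbb Z^2$ be its preimage.

In case 1, the measure with mass $z^{-v}$ at each $z\in\Lambda_0^\perp$ is nonzero and has moments $N\,\mathbb 1\{\gamma\in v+\Lambda_0\}$. Hence $\Gamma$ meets $v+\Lambda_0$. The reduction of $\Gamma$ modulo $N$ thus meets every coset.

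In case 2, let $\Lambda=\{(a,y)\in\mathbb Z\times\mathbb Z^2:y-av\in\Lambda_0\}$, which has index $N$. The moments of the $N$-point sets $\Lambda^\perp$ and $(-1,1,1)\cdot\Lambda^\perp$ differ exactly at those $(a,y)\in\Lambda$ for which $a$ is odd. The vector $(1,v)$ is of this form, so the two sets are distinct, and $\Gamma$ contains such a vector $(a,y)$. Then $a^{-1}y \bmod N$ lies in the given coset. Therefore the set
$$
\{a^{-1}y \bmod N:(a,y)\in\Gamma,\ a\text{ odd}\}
$$
meets every coset, and it has at most $|\Gamma|$ elements. $\square$
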